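\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The scaled bound in $\mu$-synthesis]{The scaled bound in $\mu$-synthesis: a sharp dimension-free estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\mu$-synthesis the structured singular value $\mu_E$ is usually replaced by a diagonally scaled norm $\bmu_E$. The two agree for the $2\times2$ structures behind the tetrablock and the hexablock, but Treil showed that their ratio is unbounded in large dimensions. We prove that the loss nevertheless obeys a dimension-free law. Let $E\subseteq M_n(\C)$ be defined by any pattern of off-diagonal zeros. If $\|(I-AX)^{-1}\|\le K$ for all contractions $X\in E$, then
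\[
\bmu_E(A)\le 6\log K .
\]
The order $\log K$ is optimal. It follows that an arbitrary matrix, after a random perturbation of inverse polynomial relative size, satisfies $\bmu_E=O(\log n)\,\mu_E$ with high probability, and this too is optimal. We also obtain a Pick-type test for $\mu$-synthesis whose loss depends neither on $n$ nor on the number of nodes. The logarithmic law persists with one repeated scalar block and fails with two. For upper triangular structures it improves to $7\sqrt{\log K}$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We write $\D$ for the open unit disc and $M_n(\C)$ for the algebra of complex $n\times n$ matrices. Vectors carry the Euclidean norm, and $\|A\|$ and $r(A)$ are the operator norm and the spectral radius of a matrix $A$. For $u\in\C^n$, the diagonal matrix with entries $e^{u_1},\dots,e^{u_n}$ is denoted by $e^u$. Probability and expectation are denoted by $\Prob$ and $\Ex$. The constant $-\infty$ counts as a plurisubharmonic function.

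\smallskip

Let $E$ be a linear subspace of $M_n(\C)$, thought of as the set of possible errors in a model. The \textit{structured singular value} of Doyle \cite{Doyle} and Safonov \cite{Safonov} is
\[
\mu_E(A)=\frac1{\inf\{\|X\|: X\in E,\ \det(I-AX)=0\}}=\max\{r(AX):X\in E,\ \|X\|\le1\}.
\]
The second expression shows that $\mu_E$ is continuous. The \textit{$\mu$-synthesis problem} asks for an analytic function $F:\D\to M_n(\C)$ which takes prescribed values at finitely many points and satisfies $\mu_E(F(\lambda))\le1$ on $\D$.

\smallskip

For $n=2$ this problem has produced a series of domains: the symmetrized bidisc \cite{AY}, the tetrablock \cite{AWY}, the pentablock \cite{ALY} and, for upper triangular $E$, the hexablock of Biswas, Pal and Tomar \cite{BPT}. See \cite{BSS,Edigarian} for later work on the hexablock. Behind each construction is a comparison of the $\mu_E$-unit ball with the norm unit ball, in which interpolation is settled by Pick's theorem. In \cite{BPT} the images of the two balls differ, but a diagonal similarity accounts for the difference (Corollary \ref{cor:hexa}). The basic question is how much of this comparison survives in $M_n(\C)$.

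\smallskip

Control theory faces the same question. Computing $\mu_E$ is NP-hard \cite{TO}, so one works with the \textit{scaled bound} $\bmu_E\ge\mu_E$, which can be computed by semidefinite programming. For diagonal $E$ it is
\[
\bmu_E(A)=\inf_{u\in\R^n}\|e^uAe^{-u}\|,
\]
and for upper triangular $E$ one adds the constraint $u_1\le\dots\le u_n$. For block diagonal structures with $s$ repeated scalar blocks and $f$ full blocks, $\bmu_E=\mu_E$ when $2s+f\le3$, see \cite{Doyle,PD}. The scaled bound is also exact if the perturbations are allowed to have operator entries, see \cite{BGH} and the references there. In numerical experiments the ratio $\bmu_E/\mu_E$ is small, and it was asked whether it is bounded by an absolute constant when no block is repeated \cite{TJ}. Estimates that grow with the number of blocks go back to Megretski \cite{Megretski}. Treil \cite{Treil} proved that there is no absolute bound, even for diagonal structures.

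\smallskip

In this article we show that a dimension-free bound does hold once we record how well $I-AX$ is inverted. Put
\[
K_E(A)=\sup\{\|(I-AX)^{-1}\|:X\in E,\ \|X\|\le1\},
\]
with $K_E(A)=\infty$ if one of these matrices is singular. Thus $\mu_E(A)<1$ if and only if $K_E(A)<\infty$, and $K_E(A)$ is the worst amplification of a signal in the perturbed feedback loop. Our main result, Theorem \ref{thm:main}, is the inequality
\begin{equation}\label{eq:main}
\bmu_E(A)\le6\log K_E(A).
\end{equation}
It holds for every $n$ and every $E$ defined by a pattern of off-diagonal zeros. This includes diagonal and triangular structures, and block diagonal structures with any number of full blocks of any sizes. For comparison, Cauchy's estimate gives $\bmu_E(A)\le K_E(A)$. Like the Kreiss matrix theorem \cite{Kreiss}, the result converts a resolvent bound into a scaling with controlled condition number (Theorem \ref{thm:cond}). We show in Section \ref{sec:cauchy} that \eqref{eq:main} is sharp up to the value of the constant.

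\smallskip

By \eqref{eq:main}, a large ratio $\bmu_E/\mu_E$ can occur only at a matrix that is exponentially sensitive to perturbation. We make this precise in Section \ref{sec:random}. For every $A$ and $\varepsilon>0$ there is a matrix $H$ with
\[
\|H\|\le\varepsilon\|A\|\qquad\text{and}\qquad\bmu_E(A)\le6\log(1+1/\varepsilon)\,\mu_E(A+H).
\]
Moreover, if the entries of an arbitrary contraction are moved independently and uniformly within discs of radius $n^{-c}$, where $c\ge2$ is fixed, then the resulting matrix satisfies $\bmu_E\le O(\log n)\,\mu_E$ with probability at least $1-1/n$. In the smoothed sense of Spielman and Teng \cite{ST}, the largest possible gap therefore has order $\log n$. The matching lower bound is in Section \ref{sec:cauchy}.

\smallskip

Section \ref{sec:tri} treats the structure of the hexablock in all dimensions, where a separate argument gives $\bmu_E(A)\le7\sqrt{\log K_E(A)}$. In Section \ref{sec:synth} we apply these estimates to $\mu$-synthesis and study repeated scalar blocks.

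\smallskip

The proof of \eqref{eq:main} is modelled on Ahlfors' proof of the Schwarz lemma \cite{Ahlfors}. We maximize an auxiliary function over a polydisc of perturbations and read off a scaling from its Levi form at the maximum. Kiselman's minimum principle \cite{Kiselman} lets us carry this information back to the centre of the polydisc.

\section{A class of scaled norms}

\noindent In this section we define the scaled bound and write its logarithm as a maximum of plurisubharmonic functions.

\begin{defn}
A \textit{pattern} is a set $P\subseteq\{1,\dots,n\}^2$ that contains every pair $(i,i)$. Its \textit{structure} is
\[
E_P=\{X\in M_n(\C):X_{ij}=0\text{ for }(i,j)\notin P\}.
\]
A pair $(u,v)\in\R^n\times\R^n$ is \textit{admissible} if $v_i\le u_j$ for all $(i,j)\in P$. For $E=E_P$ we put
\[
\bmu_E(A)=\inf\{\|e^uAe^{-v}\|:(u,v)\text{ is admissible}\}.
\]
\end{defn}

Unless stated otherwise, $E=E_P$ for an arbitrary pattern $P$. If $P$ is transitive, then it suffices to take $u=v$. Indeed, for an admissible pair let $w_k=\max\{v_i:(i,k)\in P\}$. Then $(w,w)$ is admissible and $v\le w\le u$, so $\|e^wAe^{-w}\|\le\|e^uAe^{-v}\|$. For block diagonal structures we thus recover Doyle's bound.

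\begin{lem}\label{lem:adm}
If $(u,v)$ is admissible and $X\in E$, then $\|e^vXe^{-u}\|\le\|X\|$. Consequently $\mu_E(A)\le\bmu_E(A)\le\|A\|$.
\end{lem}

\begin{proof}
For $t>0$ let $U_t$ and $V_t$ be the coordinate projections onto $\{j:e^{2u_j}>t\}$ and $\{i:e^{2v_i}>t\}$. Admissibility gives $V_tX=V_tXU_t$, so $\|V_tX\xi\|^2\le\|X\|^2\|U_t\xi\|^2$. Integration in $t$ gives $\|e^vX\xi\|\le\|X\|\|e^u\xi\|$. The second assertion follows, because $AX$ is similar to $(e^uAe^{-v})(e^vXe^{-u})$ and $(0,0)$ is admissible.
\end{proof}

\begin{lem}\label{lem:small}
Let $1\le K<\infty$. The set $\{A:K_E(A)\le K\}$ is compact, and its elements satisfy $\|A\|\le K$ and $\|A\|\le2(K-K^{-1})$.
\end{lem}

\begin{proof}
Since $I\in E$, the function $(I-\lambda A)^{-1}=I+\lambda A+\cdots$ is bounded by $K$ on $\D$. Cauchy's estimate gives $\|A\|\le K$. For a unit vector $\xi$, the Schwarz--Pick lemma applied to $K^{-1}\langle(I-\lambda A)^{-1}\xi,\xi\rangle$ gives $|\langle A\xi,\xi\rangle|\le K-K^{-1}$, and the norm is at most twice the numerical radius. The set is closed because it is defined by the inequalities $\|\xi\|\le K\|(I-AX)\xi\|$.
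\end{proof}

We shall use the following case of the minimum principle.

\begin{thm}[Kiselman \cite{Kiselman}]\label{thm:kis}
Let $\varphi(z,w)$ be plurisubharmonic on $\C^N\times\C^k$ and independent of $\operatorname{Im}w$. Then $z\mapsto\inf_w\varphi(z,w)$ is plurisubharmonic on $\C^N$.
\end{thm}

The function $\log\|e^uBe^{-v}\|$ is plurisubharmonic in $(B,u,v)\in M_n(\C)\times\C^n\times\C^n$ and does not depend on the imaginary parts of $u$ and $v$. In particular it is convex in $(u,v)\in\R^n\times\R^n$. For a probability vector $\nu=(\nu_{ij})_{(i,j)\in P}$ define
\[
N_\nu(B)=\inf_{u,v\in\R^n}\Big\{\log\|e^uBe^{-v}\|-\sum_{(i,j)\in P}\nu_{ij}(u_j-v_i)\Big\}.
\]
The next result is analogous to the Donsker--Varadhan formula \cite{DV} for a principal eigenvalue.

\begin{prop}\label{prop:N}
Each $N_\nu$ is plurisubharmonic on $M_n(\C)$, and $N_\nu(B)\le\log\|B\|$. If $\bmu_E(A)>0$, then $N_\nu(A)=\log\bmu_E(A)$ for some $\nu$.
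\end{prop}

\begin{proof}
The first assertion follows from Theorem \ref{thm:kis}, and the inequality from the choice $u=v=0$. The expression
\[
\log\|e^uAe^{-v}\|-\min_{(i,j)\in P}(u_j-v_i)
\]
is unchanged when a constant is added to all $u_j$. Hence its infimum over $\R^n\times\R^n$ is $\log\bmu_E(A)$. It is also the maximum over $\nu$ of the expression in the definition of $N_\nu(A)$. The latter is continuous, convex in $(u,v)$ and affine in $\nu$, and $\nu$ ranges over a compact simplex. By the minimax theorem \cite{Sion}, $\log\bmu_E(A)=\max_\nu N_\nu(A)$.
\end{proof}

\section{The logarithmic bound}

\noindent We now prove the main result. The structure enters through one property: an infinitesimal change of $X$ can move the coordinates of $Xy$ independently of each other.

\begin{thm}\label{thm:main}
For every $n$, every pattern structure $E\subseteq M_n(\C)$ and every $A\in M_n(\C)$,
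\[
\bmu_E(A)\le6\log K_E(A).
\]
\end{thm}

\begin{proof}
Let $K=K_E(A)$. We may assume that $K<\infty$ and $\bmu_E(A)>0$. If $K\le e$, then Lemma \ref{lem:small} gives
\[
\bmu_E(A)\le4\sinh(\log K)\le4\sinh(1)\log K\le6\log K.
\]
So let $K>e$, and put $s=1/\log K\in(0,1)$ and $c=1/(e^2-1)$.

\medskip

\noindent\textit{Step 1. A polydisc of perturbations.} Choose $\nu$ with $N_\nu(A)=\log\bmu_E(A)$, and let $S\subseteq P$ be its support. Put
\[
\alpha_i=\sum_j\nu_{ij},\qquad\beta_j=\sum_i\nu_{ij},\qquad\mathcal I=\{i:\alpha_i>0\},\qquad\mathcal J=\{j:\beta_j>0\}.
\]
Below, sums run over $i\in\mathcal I$, $j\in\mathcal J$ and $(i,j)\in S$. For $z\in\C^S$ define $X(z)\in E$ by
\[
X(z)_{ij}=\frac{\nu_{ij}z_{ij}}{\sqrt{\alpha_i\beta_j}}\quad\text{for }(i,j)\in S,
\]
all other entries being zero. If $z\in\D^S$, then the Cauchy--Schwarz inequality gives
\[
|\langle X(z)\xi,\eta\rangle|\le\sum_{i,j}\nu_{ij}\frac{|\xi_j|}{\sqrt{\beta_j}}\frac{|\eta_i|}{\sqrt{\alpha_i}}\le\|\xi\|\|\eta\|,
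\]
so $X(z)$ is a contraction. Let $b$ be the unit vector $(\sqrt{\beta_1},\dots,\sqrt{\beta_n})$. Define analytic functions on $\D^S$ by
\[
G(z)=(I-AX(z))^{-1}A,\qquad y(z)=(I-AX(z))^{-1}b,\qquad f_j=\frac{y_j}{\sqrt{\beta_j}}\quad(j\in\mathcal J).
\]
Then $G(0)=A$, $f_j(0)=1$ and $\sum_j\beta_j|f_j|^2\le K^2$. By concavity,
\begin{equation}\label{eq:moment}
\sum_j\beta_j|f_j|^{2s}\le K^{2s}=e^2.
\end{equation}
The derivative of $y$ in a direction $w\in\C^S$ is
\begin{equation}\label{eq:der}
\partial_wy=G\,X(w)y,\qquad\text{where}\quad(X(w)y)_i=\frac1{\sqrt{\alpha_i}}\sum_j\nu_{ij}w_{ij}f_j\quad(i\in\mathcal I).
\end{equation}

\medskip

\noindent\textit{Step 2. The auxiliary function.} Write $\rho_{ij}=1-|z_{ij}|^2$ and $\Phi=\Phi_1+\Phi_2$, where
\begin{align*}
\Phi_1&=2N_\nu(G)+2s\sum_j\beta_j\log|f_j|,\\
\Phi_2&=2\sum_{i,j}\nu_{ij}\log\rho_{ij}+c\sum_j\beta_j|f_j|^{2s}.
\end{align*}
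By Proposition \ref{prop:N}, $\Phi_1$ is plurisubharmonic and bounded above on $\D^S$. The function $\Phi_2$ is continuous and tends to $-\infty$ at the boundary. Also $\Phi(0)=2\log\bmu_E(A)+c$ is finite. So $\Phi$ attains a finite maximum at some $z^*\in\D^S$. No $f_j$ vanishes at $z^*$, and hence $\Phi_2$ is smooth near $z^*$.

On a small circle $\{z^*+\varepsilon e^{i\theta}w\}$ the mean of $\Phi$ is at most $\Phi(z^*)$, while the mean of $\Phi_1$ is at least $\Phi_1(z^*)$. So the mean of $\Phi_2$ is at most $\Phi_2(z^*)$, and the Levi form of $\Phi_2$ at $z^*$ is nonpositive. From now on all functions are evaluated at $z^*$. Since $\beta_j|\partial_wf_j|^2=|\partial_wy_j|^2$, we have shown that
\begin{equation}\label{eq:levi}
\frac{cs^2}2\sum_j|f_j|^{2s-2}|\partial_wy_j|^2\le\sum_{i,j}\nu_{ij}\frac{|w_{ij}|^2}{\rho_{ij}^2}\qquad(w\in\C^S).
\end{equation}

\medskip

\noindent\textit{Step 3. A scaling of $G$.} Let $\xi\in\C^n$ be supported on $\mathcal I$. Put
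\[
m_i=\sum_j\frac{\nu_{ij}}{\alpha_i}\rho_{ij}^2|f_j|^2>0,\qquad w_{ij}=\frac{\xi_i\,\rho_{ij}^2\,\overline{f_j}}{\sqrt{\alpha_i}\,m_i}.
\]
By \eqref{eq:der}, $X(w)y=\xi$ and $\partial_wy=G\xi$. Thus \eqref{eq:levi} becomes
\[
\sum_j\frac{cs^2}2|f_j|^{2s-2}|(G\xi)_j|^2\le\sum_i\frac{|\xi_i|^2}{m_i}.
\]
Define $u_j$ for $j\in\mathcal J$ and $v_i$ for $i\in\mathcal I$ by
\[
e^{2u_j}=\frac{cs^2}2|f_j|^{2s-2},\qquad e^{-2v_i}=m_i.
\]
The last inequality says that the $\mathcal J\times\mathcal I$ submatrix of $e^uGe^{-v}$ is a contraction. In the definition of $N_\nu$, let the remaining $u_j$ tend to $-\infty$ and the remaining $v_i$ to $+\infty$. We obtain
\[
2N_\nu(G)\le-2\sum_{i,j}\nu_{ij}(u_j-v_i)=\log\frac2{cs^2}+(2-2s)\sum_j\beta_j\log|f_j|-\sum_i\alpha_i\log m_i.
\]
The concavity of the logarithm gives
\[
\sum_i\alpha_i\log m_i\ge2\sum_{i,j}\nu_{ij}\log\rho_{ij}+2\sum_j\beta_j\log|f_j|.
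\]
When these two estimates are inserted in the definition of $\Phi$, the terms containing $\log|f_j|$ and $\log\rho_{ij}$ cancel. By \eqref{eq:moment},
\[
2\log\bmu_E(A)+c=\Phi(0)\le\Phi(z^*)\le\log\frac2{cs^2}+ce^2.
\]
Therefore $\bmu_E(A)^2\le2e(e^2-1)(\log K)^2<36(\log K)^2$.
\end{proof}

No perturbation in $E$ of norm less than $1/\bmu_E(A)$ makes $I-AX$ singular. The theorem supplies an approximate converse.

\begin{cor}\label{cor:near}
Let $\bmu_E(A)>0$ and $0<\varepsilon<1$. Then there are $X\in E$ and a unit vector $\xi$ with
\[
\|X\|\le\frac{6\log(1/\varepsilon)}{\bmu_E(A)}\qquad\text{and}\qquad\|(I-AX)\xi\|\le\varepsilon.
\]
\end{cor}

\begin{proof}
For $t=6\log(1/\varepsilon)/\bmu_E(A)$, Theorem \ref{thm:main} gives $K_E(tA)\ge1/\varepsilon$. The conclusion follows from the compactness of the unit ball of $E$.
\end{proof}

The infimum defining $\bmu_E$ need not be attained. By adjoining a full block, as is customary in the study of robust performance \cite{PD}, we can also control the size of the scaling.

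\begin{thm}\label{thm:cond}
Let $K_E(A)\le K<\infty$ and $M=6\log(5K)$. Then there is an admissible pair $(u,v)$ with all coordinates in $[0,\log(2KM^2)]$ such that $\|e^uAe^{-v}\|<M$. Conversely, the existence of such a pair implies $K_E(A/(2M))\le4KM^2$.
\end{thm}

\begin{proof}
Let $\theta^2=1/(2K)$, and consider the pattern structure $\widetilde E=E\oplus M_n(\C)$ and the matrix $\widetilde A=\left(\begin{smallmatrix}A&\theta I\\\theta I&0\end{smallmatrix}\right)$. For contractions $X\in E$ and $Y\in M_n(\C)$, the matrix $Z=I-AX-\theta^2YX$ satisfies $\|Z^{-1}\|\le2K$, and
\[
\big(I-\widetilde A(X\oplus Y)\big)^{-1}=\begin{pmatrix}0&0\\0&I\end{pmatrix}+\begin{pmatrix}I\\\theta X\end{pmatrix}Z^{-1}\begin{pmatrix}I&\theta Y\end{pmatrix}.
\]
Hence $K_{\widetilde E}(\widetilde A)\le1+2K(1+\theta^2)<5K$. By Theorem \ref{thm:main}, some admissible pair $(u\oplus u',v\oplus v')$ scales $\widetilde A$ to a matrix of norm less than $M$. Since $\max v'\le\min u'$, we may replace all coordinates of $u'$ and $v'$ by a single constant without increasing this norm, and then translate so that the constant is $0$. The three nonzero blocks give
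\[
\|e^uAe^{-v}\|<M,\qquad\theta\|e^u\|<M,\qquad\theta\|e^{-v}\|<M.
\]
So $\max u-\min v<\log(2KM^2)$. As $v_i\le u_i$ for all $i$, a further translation puts all coordinates in the required interval. The converse follows from Lemma \ref{lem:adm} and the Neumann series for $e^u(I-AX/(2M))^{-1}e^{-u}$.
\end{proof}

\section{The upper triangular structure}\label{sec:tri}

\noindent In this section $E$ is the algebra of upper triangular matrices, and $Q_k$ is the projection onto the last $k$ coordinates, with $Q_0=0$. Since these projections form a chain, Theorem \ref{thm:main} can be improved. We begin with a known interpolation lemma and include its short proof.

\begin{lem}[Lance \cite{Lance}]\label{lem:lance}
If $\|Q_kx\|\le\|Q_ky\|$ for all $k$, then $Xy=x$ for some contraction $X\in E$.
\end{lem}

\begin{proof}
The case $n=1$ is clear. For $n>1$ choose $|\gamma|\le1$ with $x_n=\gamma y_n$, and put $\sigma=\sqrt{1-|\gamma|^2}$. Choose a unit row $(p,q)$ such that $py_{n-1}+q\sigma y_n=\|(y_{n-1},\sigma y_n)\|$. Then $W=I_{n-2}\oplus\left(\begin{smallmatrix}p&q\sigma\\0&\gamma\end{smallmatrix}\right)$ is a contraction in $E$ with $(Wy)_n=x_n$ and $\|Q_kWy\|=\|Q_ky\|$ for $k\ge2$. Now apply induction to the first $n-1$ coordinates of $x$ and $Wy$.
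\end{proof}

\begin{lem}\label{lem:dual}
Let $M=\bmu_E(A)$. There is a positive semidefinite matrix $\Sigma$ of trace one such that $\tr(Q_kA\Sigma A^*)\ge M^2\tr(Q_k\Sigma)$ for $1\le k\le n$.
\end{lem}

\begin{proof}
The vectors $(\tr Q_k(A\Sigma A^*-M^2\Sigma))_{k=1}^n$ form a compact convex set. If it misses $[0,\infty)^n$, then separation gives $c_1,\dots,c_n>0$ such that $A^*e^{2u}A-M^2e^{2u}$ is negative definite, where $e^{2u}=\sum_kc_kQ_k$. Then $(u,u)$ is admissible and $\|e^uAe^{-u}\|<M$, which is impossible.
\end{proof}

Recall from \cite{BPT} that the $\mu$-hexablock $\mathbb H_\mu$ and the normed hexablock $\mathbb H_N$ are the images of $\{\mu_E<1\}$ and $\{\|\cdot\|<1\}$ in $M_2(\C)$ under $A\mapsto(a_{21},a_{11},a_{22},\det A)$. The standard convexity argument for two constraints relates them.

\begin{cor}\label{cor:hexa}
If $n=2$, then $\mu_E=\bmu_E$. Hence $\mathbb H_\mu=\{(ta,x):(a,x)\in\mathbb H_N,\ 0<t\le1\}$.
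\end{cor}

\begin{proof}
By the Toeplitz--Hausdorff theorem we may take $\Sigma=\xi\xi^*$ in Lemma \ref{lem:dual}. Lemma \ref{lem:lance} gives a contraction $X\in E$ with $XA\xi=M\xi$, so $\mu_E(A)\ge M$. Passing from $A$ to $e^uAe^{-u}$ multiplies $a_{21}$ by $e^{u_2-u_1}\ge1$ and fixes the other three coordinates.
\end{proof}

For large $n$ the ratio $\bmu_E/\mu_E$ is unbounded here too. Indeed, let $A_t=D_t^{-1}AD_t$ with $D_t=\operatorname{diag}(t,t^2,\dots,t^n)$. As $t\to\infty$, $\mu_E(A_t)$ tends to the diagonal structured singular value of $A$, while $\bmu_E(A_t)$ is at least the diagonal scaled bound of $A$. So \cite{Treil} applies. To get an estimate in terms of $K_E$ we use Gaussian rounding, with a probability bound of the kind used in \cite{LSTZ}.

\begin{lem}\label{lem:gauss}
Let $U$ and $V$ be complex linear images of one standard complex Gaussian vector, with $\Ex\|U\|^2>0$. Then $\Prob(\|U\|\le\|V\|)\le e\,\Ex\|V\|^2/\Ex\|U\|^2$.
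\end{lem}

\begin{proof}
Put $p=\Ex\|U\|^2$ and $q=\Ex\|V\|^2$. We may assume that $q<p$. Diagonalizing the Hermitian form, write $\|U\|^2-\|V\|^2=Y_+-Y_-$, where $Y_+$ and $Y_-$ are independent and each is a sum of independent exponential variables. Their means $a$ and $b$ satisfy $a-b=p-q$ and $b\le q$. For $t>0$,
\[
\Prob(Y_+\le t)\le e\,\Ex e^{-Y_+/t}\le\frac{et}{t+a}.
\]
By Jensen's inequality, $\Prob(Y_+\le Y_-)\le eb/(a+b)=eb/(p-q+2b)\le eq/p$.
\end{proof}

\begin{thm}\label{thm:tri}
For the upper triangular structure in any dimension, $\bmu_E(A)\le7\sqrt{\log K_E(A)}$.
\end{thm}

\begin{proof}
Let $K=K_E(A)$ and $M=\bmu_E(A)$. By Theorem \ref{thm:main} we may assume that $e\le K<\infty$ and $M>0$. Let $x$ be a centred circular Gaussian vector whose covariance is the matrix $\Sigma$ of Lemma \ref{lem:dual}. Put $y=Ax$ and $\tau_k=\Ex\|Q_kx\|^2$, so that $0=\tau_0\le\dots\le\tau_n=1$ and $\Ex\|Q_ky\|^2\ge M^2\tau_k$. Let $N=\lceil4\log_2K\rceil$, and let $k_0$ be the largest index with $\tau_{k_0}\le2^{-N}$.

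The indices $k>k_0$ split into at most $N$ intervals $[a,b]$ with $\tau_b\le2\tau_a$. For each interval, the event $\|Q_ay\|\le\|Q_bx\|$ has probability at most $2e/M^2$ by Lemma \ref{lem:gauss}. If none of these events occurs, then Lemma \ref{lem:lance} gives a contraction $X\in E$ with $Xy=x-Q_{k_0}x$. In that case $(I-AX)y=AQ_{k_0}x$, and so $\|y\|\le K^2\|Q_{k_0}x\|$ by Lemma \ref{lem:small}. This last event has probability at most $eK^42^{-N}/M^2\le e/M^2$. The events cover the probability space, and hence
\[
M^2\le e(2N+1)\le e(8\log_2K+3)<49\log K.\qedhere
\]
\end{proof}

\section{Analytic scalings and $\mu$-synthesis}\label{sec:synth}

\noindent To apply the preceding results to interpolation, the scaling has to depend analytically on the point of the disc. This is done by the usual passage to outer functions.

\begin{lem}\label{lem:select}
Let $\mathcal C\subset\R^n\times\R^n$ be compact and convex, and let $F:\D\to M_n(\C)$ be analytic. Suppose that for each $\lambda\in\D$ there is $(u,v)\in\mathcal C$ with $\|e^uF(\lambda)e^{-v}\|<M$. Then there are analytic $u,v:\D\to\C^n$ with $(\re u,\re v)\in\mathcal C$ and $\|e^uFe^{-v}\|\le M$ on $\D$.
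\end{lem}

\begin{proof}
A pair that works at one point works nearby, and the pairs that work at a given point form a convex set. A partition of unity therefore gives a continuous choice on the circle $|\lambda|=\rho<1$. Its Poisson integral takes values in $\mathcal C$ and is the real part of an analytic pair $(u_\rho,v_\rho)$ that is real at $0$. The subharmonic function $\|e^{u_\rho}Fe^{-v_\rho}\|$ depends only on these real parts. It is therefore continuous up to the circle, and so is at most $M$. Let $\rho\to1$ and apply Montel's theorem.
\end{proof}

\begin{thm}\label{thm:synth}
Let $F:\D\to M_n(\C)$ be analytic with $K_E(F(\lambda))\le K$ on $\D$, and let $M>6\log K$. Then there are analytic $u,v:\D\to\C^n$, whose real parts are bounded and form admissible pairs, such that $\|e^uFe^{-v}\|\le M$ on $\D$. If $P$ is transitive, one can take $u=v$. For the upper triangular structure it suffices that $M>7\sqrt{\log K}$.
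\end{thm}

\begin{proof}
By Theorem \ref{thm:main} or Theorem \ref{thm:tri}, the open sets $\{A:\|e^uAe^{-v}\|<M\}$ with $(u,v)$ admissible cover the compact set $\{A:K_E(A)\le K\}$. For transitive $P$ the pairs with $u=v$ suffice. Take a finite subcover, and apply Lemma \ref{lem:select} to the convex hull of the corresponding pairs.
\end{proof}

We spell out the resulting test for the structure of the hexablock. Given distinct $\lambda_1,\dots,\lambda_m\in\D$ and $A_1,\dots,A_m\in M_n(\C)$, say that the data satisfy the \textit{scaled Pick condition at level $M$} if there are $w_1,\dots,w_m\in\C^n$ such that
\[
\left[\frac{M^2I-B_a^*B_b}{1-\overline{\lambda}_a\lambda_b}\right]_{a,b=1}^m\ge0\quad\text{and}\quad\left[\frac{\overline{h}_{a,k}+h_{b,k}}{1-\overline{\lambda}_a\lambda_b}\right]_{a,b=1}^m\ge0\quad(1\le k<n),
\]
where $B_a=e^{w_a}A_ae^{-w_a}$ and $h_{a,k}=w_{a,k+1}-w_{a,k}$.

\begin{cor}
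Let $E\subseteq M_n(\C)$ be the upper triangular structure.
\begin{enumerate}
\item If the scaled Pick condition holds at level $M$, then some analytic $F$ satisfies $F(\lambda_a)=A_a$ for all $a$ and $\mu_E(F)\le M$ on $\D$.
\item If some analytic interpolant satisfies $K_E(F)\le K$ on $\D$, then the scaled Pick condition holds at every level $M>7\sqrt{\log K}$.
\end{enumerate}
The same is true for the diagonal structure if the conditions on $h_{a,k}$ are dropped and $7\sqrt{\log K}$ is replaced by $6\log K$.
\end{cor}

\begin{proof}
By the Nevanlinna--Pick theorem \cite{FF}, the first condition says that $\Theta(\lambda_a)=B_a$ for an analytic $\Theta$ with $\|\Theta\|\le M$. The others say that $h_k(\lambda_a)=h_{a,k}$ for analytic $h_k$ with $\re h_k\ge0$. For (1), choose a polynomial $u_1$ with $u_1(\lambda_a)=w_{a,1}$, put $u_{k+1}=u_k+h_k$ and take $F=e^{-u}\Theta e^u$. Lemma \ref{lem:adm} gives $\mu_E(F)\le M$. In the diagonal case, choose every $u_k$ to be an interpolating polynomial. For (2), take $w_a=u(\lambda_a)$ with $u$ as in Theorem \ref{thm:synth}.
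\end{proof}

\subsection*{Repeated scalar blocks} A block $\C I_d$ is scaled by arbitrary similarities. Thus for $E=\C I_d\oplus E_P$ the scaled bound is
\[
\bmu_E(A)=\inf\|(T\oplus e^u)A(T\oplus e^v)^{-1}\|,
\]
where $T\in M_d(\C)$ is invertible and $(u,v)$ is admissible. For a block matrix $A=(A_{ij})_{i,j=1}^2$ put $F_A(\lambda)=A_{22}+\lambda A_{21}(I-\lambda A_{11})^{-1}A_{12}$. We need the strict bounded real lemma.

\begin{thm}[see \cite{PD,BGH}]\label{thm:brl}
If $r(A_{11})<1$ and $\|F_A\|<1$ on $\overline\D$, then $\|(T\oplus I)A(T\oplus I)^{-1}\|<1$ for some invertible $T$.
\end{thm}

\begin{thm}
Let $E=\C I_d\oplus E_P$, with $d$ and $P$ arbitrary. Then $\bmu_E(A)\le24\log(5K_E(A))$.
\end{thm}

\begin{proof}
Let $K=K_E(A)<\infty$ and $M=6\log(5K)$. Then $M>9$ and $\log(2KM^2)\le M$. The perturbations $\lambda I\oplus0$ show that $r(A_{11})<1$. The lower right block of $(I-A(\lambda I\oplus X))^{-1}$ is $(I-F_A(\lambda)X)^{-1}$, so $K_{E_P}(F_A(\lambda))\le K$ on $\D$. Theorem \ref{thm:cond} and Lemma \ref{lem:select} give analytic $u,v$ with $\|e^uF_Ae^{-v}\|\le M$, whose real parts are admissible and lie in $[0,M]^n$.

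Let $u^0=\re u(0)$ and $v^0=\re v(0)$. By Harnack's inequality, on $|\lambda|\le1/(4M)$ each coordinate of $\re u$ and $\re v$ differs from its value at $0$ by at most $2M/(4M-1)<0.52$. Hence $\|e^{u^0}F_A(\lambda)e^{-v^0}\|\le e^{1.04}M<4M$ there. The matrix $B=(4M)^{-1}(I\oplus e^{u^0})A(I\oplus e^{-v^0})$ satisfies
\[
F_B(\lambda)=(4M)^{-1}e^{u^0}F_A(\lambda/(4M))e^{-v^0}.
\]
Theorem \ref{thm:brl} applies to $B$ and gives $\bmu_E(A)\le4M$.
\end{proof}

\begin{eg}
No logarithmic bound holds for $E=\C I_3\oplus\C I_3$, which is scaled by the similarities $D=D_1\oplus D_2$. Consider the classical nilpotent pencil
\[
z_1T_1+z_2T_2=\begin{pmatrix}0&z_1&0\\z_2&0&z_1\\0&-z_2&0\end{pmatrix},\qquad\text{and let}\quad A=\begin{pmatrix}T_1&T_2\\T_1&T_2\end{pmatrix}.
\]
Then $(AX)^4=0$ for all $X\in E$, so $K_E(tA)=O(t^3)$ as $t\to\infty$. On the other hand, $X_1=I\oplus0$ and $X_2=0\oplus I$ commute with $D$, whence
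\[
\|DAD^{-1}\|^2\ge r(AX_1AX_2)=r(T_1T_2)=1.
\]
Thus $\bmu_E(tA)\ge t$.
\end{eg}

\section{The gap for perturbed matrices}\label{sec:random}

\noindent We return to pattern structures. In applications the matrix $A$ is known only approximately, and we show that a large gap between $\mu_E$ and $\bmu_E$ does not survive small errors. We first choose the error, and then let it be random.

\begin{thm}\label{thm:rankone}
For every $A\in M_n(\C)$ and $\varepsilon>0$ there is a matrix $H$ of rank at most one with $\|H\|\le\varepsilon\|A\|$ and
\[
\bmu_E(A)\le6\log(1+1/\varepsilon)\,\mu_E(A+H).
\]
\end{thm}

\begin{proof}
Assume that $\bmu_E(A)>0$. Take $X$ and $\xi$ from Corollary \ref{cor:near}, applied with $\varepsilon/(1+\varepsilon)$, and put $\eta=(I-AX)\xi$. Then $\|A\|\|X\xi\|\ge1/(1+\varepsilon)$. So $H=\eta(X\xi)^*/\|X\xi\|^2$ has norm at most $\varepsilon\|A\|$. Since $(I-(A+H)X)\xi=0$, we have $\mu_E(A+H)\ge1/\|X\|$.
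\end{proof}

\begin{thm}\label{thm:random}
Let $A\in M_n(\C)$ be a random matrix with independent entries, each having a density at most $1/(\pi\sigma^2)$ with respect to area. Then for all $t,L>0$,
\[
\Prob\big(\bmu_E(A)>t\mu_E(A)\ \text{and}\ \|A\|\le L\big)\le\frac{10\,n^3L^2}{\sigma^2(e^{t/18}-1)}.
\]
\end{thm}

\begin{proof}
Put $\Lambda=(e^{t/18}-1)/(nL)$ and $T_A(X)=X(I-AX)^{-1}$. Let $\mathcal B_{ij}$ be the set of matrices $A$ with $\|A\|\le L$ and $\mu_E(A)>0$ such that
\begin{equation}\label{eq:witness}
|T_A(X)_{ij}|\ge\Lambda\quad\text{for some }X\in E\text{ with }\|X\|\le\frac1{3\mu_E(A)}.
\end{equation}
This set is relatively closed in $\{\mu_E>0\}$, and $\mu_E(A)\ge|a_{11}|>0$ almost surely. If $\bmu_E(A)>t\mu_E(A)>0$, then Theorem \ref{thm:main} gives $K_E(A/(3\mu_E(A)))\ge e^{t/18}$. If also $\|A\|\le L$, then the identity $(I-AX)^{-1}=I+AT_A(X)$ shows that $A$ lies in some $\mathcal B_{ij}$. It therefore suffices to prove that $\Prob(A\in\mathcal B_{ij})\le10L/(\Lambda\sigma^2)$.

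Fix all entries except $a_{ji}=\zeta$, and call the matrix $A_\zeta$. Let $S$ be a compact subset of $\{\zeta:A_\zeta\in\mathcal B_{ij}\}$ of area $\pi\rho^2>0$. By independence and inner regularity, it is enough to show that $\rho^2\le10L/\Lambda$. Note that $|\zeta|\le L$ on $S$, so $\rho\le L$.

Choose $\zeta_0\in S$ at which $\mu_E(A_\zeta)$ is largest, and take $X$ as in \eqref{eq:witness} for $A_{\zeta_0}$. By this choice, $I-3\lambda A_\zeta X$ is invertible for all $\zeta\in S$ and $\lambda\in\D$. The function $g(\lambda)=T_{A_{\zeta_0}}(3\lambda X)_{ij}$ is analytic on $\D$, with $g(0)=0$ and $|g(1/3)|\ge\Lambda$. Moreover,
\[
1-(\zeta-\zeta_0)g(\lambda)=\frac{\det(I-3\lambda A_\zeta X)}{\det(I-3\lambda A_{\zeta_0}X)}\ne0.
\]
Let $\omega$ be normalized area measure on $S$. Then
\[
h(\lambda)=\int_S\log|1-(\zeta-\zeta_0)g(\lambda)|\,d\omega(\zeta)
\]
is harmonic on $\D$, and it vanishes where $g$ does. Where $g\ne0$, put $w=\zeta_0+1/g$. Jensen's inequality gives
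\[
e^{-h}\le\int_S\frac{|w-\zeta_0|}{|w-\zeta|}\,d\omega(\zeta).
\]
Comparison with the disc of radius $\rho$ about $w$ shows that $\int_S|w-\zeta|^{-1}d\omega\le2/\rho$. Using first $|w-\zeta_0|=1/|g|$ and then $|w-\zeta_0|\le|w-\zeta|+2L$, we get
\[
e^{-h}\le\frac2{\rho|g|}\qquad\text{and}\qquad e^{-h}\le1+\frac{4L}\rho\le\frac{5L}\rho.
\]
So $h+\log(5L/\rho)\ge0$ on $\D$. Since $h(0)=0$, Harnack's inequality yields $h(1/3)\le\log(5L/\rho)$. Consequently $\rho\Lambda/2\le e^{h(1/3)}\le5L/\rho$, as required.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $\|A_0\|\le1$, $0<\sigma\le1/n$ and $0<\eta<1$. Let $A=A_0+H$, where the entries of $H$ are independent and uniform in the disc of radius $\sigma$. Then, with probability at least $1-\eta$,
\[
\mu_E(A)\le\bmu_E(A)\le18\log\Big(1+\frac{40n^3}{\sigma^2\eta}\Big)\,\mu_E(A).
\]
\end{cor}

\begin{proof}
Since $\|H\|\le n\sigma\le1$, we may take $L=2$ in Theorem \ref{thm:random}.
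\end{proof}

\section{The Cauchy transform and sharpness}\label{sec:cauchy}

\noindent In this section $E$ is the diagonal structure. We show that the logarithms in Theorem \ref{thm:main}, Theorem \ref{thm:rankone} and Corollary \ref{cor:smooth} have the correct order. The example gives Treil's theorem \cite{Treil} once more. We claim no novelty for that conclusion, or for the idea of deriving it from an infinite-dimensional operator. What we need is the growth rate of the resolvent.

Let $\Omega\subset\C$ be the closed square of side one centred at $0$. Functions on $\Omega$ are extended by zero. The Cauchy transform is
\[
Cf(z)=\frac1\pi\int_\Omega\frac{f(w)}{z-w}\,d\mathrm{Area}(w).
\]
We use the following standard facts, see \cite[Chapter 4]{AIM}. For $f\in L^2(\Omega)$ we have $Cf\in W^{1,2}_{\mathrm{loc}}(\C)$, $\overline\partial Cf=f$ and $\|\nabla Cf\|_{L^2(\C)}=2\|f\|_2$. For bounded $f$, the function $Cf$ is continuous and vanishes at infinity. Since $\frac1\pi\int_\Omega|z-w|^{-1}\le2$, the norm of $C$ on $L^\infty(\Omega)$ and on $L^2(\Omega)$ is at most $2$.

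Divide $\Omega$ into $n=k^2$ equal squares, and let $\Pi$ be the orthogonal projection onto the functions that are constant on each of them. Poincar\'e's inequality gives $\|(I-\Pi)C\|\le2/(\pi k)$. The kernel is antisymmetric, so $C(I-\Pi)$ has the same norm. Hence
\begin{equation}\label{eq:approx}
\|C-C_n\|\le2/k,\qquad\text{where }C_n=\Pi C\Pi.
\end{equation}
In particular $C$ is compact. We identify the range of $\Pi$ with $\C^n$ by means of the normalized indicator functions. Then $C_n\in M_n(\C)$, and diagonal matrices act as multiplication by step functions.

The next lemma is a form of the similarity principle for generalized analytic functions \cite{Vekua}. We write $\delta$ also for the operator of multiplication by $\delta$.

\begin{lem}\label{lem:vekua}
If $\|\delta\|_\infty\le t$, then $I-C\delta$ is invertible on $L^2(\Omega)$ and $\|(I-C\delta)^{-1}\|\le e^{6t}$.
\end{lem}

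\begin{proof}
Let $\phi$ be the Cauchy transform of the function $\delta$, so that $|\phi|\le2t$. For $g\in L^\infty(\Omega)$, the function $h=e^\phi C(e^{-\phi}g)$ vanishes at infinity and satisfies $\overline\partial h=\delta h+g$. By Weyl's lemma and Liouville's theorem, $h=C(\delta h+g)$. By density, the operator $G=e^\phi Ce^{-\phi}$ satisfies $(I-C\delta)G=C$ on $L^2(\Omega)$. Therefore $(I-C\delta)(I+G\delta)=I$. As $C\delta$ is compact, $I+G\delta$ is the inverse, and its norm is at most $1+2te^{4t}\le e^{6t}$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $n=k^2$ be sufficiently large, and let $B\in M_n(\C)$ satisfy $\|B-C_n\|\le1/n$. Then
\[
\bmu_E(B)\ge\frac15\qquad\text{and}\qquad K_E(tB)\le2e^{6t}\quad\text{for }0\le t\le\frac{\log n}{24}.
\]
In particular $\mu_E(B)\le24/\log n$, and so $\bmu_E(B)\ge\frac1{120}(\log n)\,\mu_E(B)$.
\end{thm}

\begin{proof}
Extend $B$ by zero to $L^2(\Omega)$. By \eqref{eq:approx}, $\|B-C\|\le3/k$. If $\|\delta\|_\infty\le t$ and $e^{12t}\le k$, then Lemma \ref{lem:vekua} gives
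\[
\|(B-C)\delta\|\,\|(I-C\delta)^{-1}\|\le\frac{3te^{6t}}k\le\frac12.
\]
Hence $\|(I-B\delta)^{-1}\|\le2e^{6t}$. Restricting to the range of $\Pi$, with $\delta$ a step function, proves the bound on $K_E(tB)$.

For the lower bound, let $f(w)=(1,w)$ and let operators act componentwise. On $\Omega$ we have $|f|\le\sqrt{3/2}$. The identity $zCf_1(z)-Cf_2(z)=1/\pi$ gives
\[
|Cf|\ge\frac1\pi\sqrt{\frac23}>\frac15\sqrt{\frac32}\quad\text{on }\Omega.
\]
Since $f$ and $Cf$ are continuous, $C_nf\to Cf$ uniformly as $k\to\infty$. The supremum of a step function is at most $k$ times its $L^2$ norm, so $|(B-C_n)\Pi f|\le\sqrt{3/2}/k$. For large $k$ it follows that $|B\Pi f|\ge\frac15|\Pi f|$ on every square. Multiplying by $e^u$ and taking $L^2$ norms shows that $\|e^uBe^{-u}\|\ge1/5$ for every $u\in\R^n$.
\end{proof}

Theorem \ref{thm:sharp} holds on a whole ball about $C_n$, and $\|C_n\|\le2$. Taking $A=C_n$ and $\varepsilon=1/(2n)$ shows that Theorem \ref{thm:rankone} is sharp up to a constant. Taking $A_0=C_n/2$ and $\sigma=n^{-3}$ does the same for Corollary \ref{cor:smooth}. Finally, the matrices $tC_n$ with $2e^{6t}=K$, together with Theorem \ref{thm:main}, give the following.

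\begin{cor}
Let $\Gamma(K)$ be the supremum of $\bmu_E(A)$ over all dimensions $n$, all pattern structures $E\subseteq M_n(\C)$ and all $A$ with $K_E(A)\le K$. Then
\[
\frac1{30}\log\frac K2\le\Gamma(K)\le6\log K\qquad(K\ge2),
\]
and the lower bound is attained with diagonal structures.
\end{cor}

We have not determined the best constant in Theorem \ref{thm:main}, and we make no claim that the square root in Theorem \ref{thm:tri} is optimal. The proof of Theorem \ref{thm:main} uses complex perturbations in an essential way. It shows that the perturbation in Corollary \ref{cor:near} exists, but it does not provide an efficient algorithm for finding it.

\end{document}
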